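\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\br}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title{The purity law for Gaussian convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gaussian measure on a Lie group, or on a locally compact abelian group, is
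either absolutely continuous or singular with respect to Haar measure.
We show that this purity law fails in general, and determine the second
countable locally compact groups on which it fails: they are the locally
connected groups whose identity component, modulo its centre, is not a Lie
group. On groups such as $\prod_n SU(n)$ we construct a symmetric Gaussian
convolution semigroup which is impure at every positive time, and compute the
mass of its singular part exactly.
\end{abstract}

\maketitle

\section*{Introduction}

Gaussian convolution semigroups on a locally compact group are the laws of its
Brownian motions (\cite{Heyer}). Much of their potential theory depends on
their position relative to Haar measure, and in infinite dimensions this is a
delicate matter. Already on the torus $\mathbb T^\infty$ a Gaussian semigroup
may be singular for small times and absolutely continuous for large ones
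(\cite{Berg}). The theory on compact groups, and its open problems, are
described in~\cite{BS3} and~\cite{Sal}.

The first question to ask is whether absolute continuity and singularity are
the only possibilities. This \emph{purity law} was proved for connected Lie
groups by Siebert (\cite{Sie}). For products of heat kernels it follows from
Kakutani's theorem (\cite{Kak}), and finer dichotomies are known for central
semigroups on compact semisimple groups (\cite{BS2}). For abelian groups
see~\cite{Fel}, the zero-one laws of~\cite{Jan}, and Theorem~16.1
of~\cite{Zhao}, which covers every second countable locally compact abelian
group. To our knowledge the general case has remained open, even for symmetric
semigroups on compact groups.

Here we decide the question for every second countable locally compact group
$G$. There is an impure Gaussian measure on $G$ if and only if $G$ is locally
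connected and $G_0/Z(G_0)$ is not a Lie group, where $G_0$ is the identity
component (Theorem~\ref{main}). Symmetry does not restore the law, and the
failure need not be confined to a critical time. If $G$ is connected and
locally connected, and has compact simple Lie quotients of unbounded dimension,
then a symmetric Gaussian semigroup on $G$ can be impure throughout any
prescribed open interval of times, including $(0,\infty)$
(Theorem~\ref{mainsym}). On the remaining groups our examples have a drift, and
we do not decide whether it can be removed.

In the examples, infinitely many coordinates share one real Brownian motion and
Kakutani's criterion is applied conditionally on its path. This device appears
in Section~16 of~\cite{Zhao}, where it is used with small noises to compare
Gaussian measures with one another. Comparison with Haar measure raises a
different difficulty. The coordinates must mix faster and faster, and yet
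whether they have finished mixing must depend on the large-scale shape of the
shared path. Sections~\ref{unbounded} and~\ref{powers} give two ways of
arranging this.

\section{Preliminaries}\label{prelim}

All groups are assumed to be second countable. A \emph{Brownian motion} on a
locally compact group $G$ is a process $(\xi_t)_{t\geq0}$ with continuous
paths, starting at the identity, whose increments $\xi_s^{-1}\xi_t$ are
stationary and independent. Its laws $(\mu_t)_{t>0}$ form a \emph{Gaussian
semigroup}, and each $\mu_t$ is a \emph{Gaussian measure}. The semigroup is
\emph{symmetric} if each $\mu_t$ is invariant under inversion. The words null,
singular and absolutely continuous refer to Haar measure, which for a compact
group $K$ is normalised and denoted $m_K$. We write $\sing(\mu)$ for the mass of
the singular part of a probability measure $\mu$, and call $\mu$ \emph{pure} if
$\sing(\mu)\in\{0,1\}$. We also put $\TV(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$.

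By Hunt's theorem (\cite{Hunt}), Gaussian semigroups on a connected Lie group
correspond bijectively to generators $X_0+\frac12\sum_{i\geq1}X_i^2$, the $X_i$
being left invariant vector fields. The drift $X_0$ and the covariance
$\sum_{i\geq1}X_i\otimes X_i$ are determined by the semigroup, which is
symmetric if $X_0=0$. The Lie algebra $\mf k$ of a compact Lie group $K$ is
given an $\Ad$-invariant inner product. For a subalgebra $\mf a$ of $\mf k$, the
sum of the squares of an orthonormal basis of $\mf a$ is denoted
$\Delta_{\mf a}$.

For the rest of this section let $K=\prod_iK_i$ be a countable product of
compact connected Lie groups. We need only the easy half of Kakutani's theorem.

\begin{lem}\label{kak}
Let $f_i$ be a probability density on $K_i$, for each $i$. If
$\sum_i\|f_i-1\|_1<\infty$ or $\sum_i\|f_i-1\|_2^2<\infty$, then
$\bigotimes_if_im_{K_i}$ is absolutely continuous.
\end{lem}
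\begin{proof}
The martingale $(f_1\otimes\cdots\otimes f_n)_n$ is Cauchy in $L^1$ in the
first case and bounded in $L^2$ in the second. Its limit is the required
density.
\end{proof}

\begin{defn}
A probability measure $\nu$ on $K$ \emph{splits with singular mass $s$} if there
is a null Borel set $B$, invariant under translation by the centre $Z(K)$, such
that $\nu(B)=s$ and the restriction of $\nu$ to $K\setminus B$ is absolutely
continuous.
\end{defn}

\begin{rem}
Run independent Brownian motions on the $K_i$ with generators
$c_i\Delta_{\mf k_i}$, where $c_i$ is so large that the $i$th law at time $1/i$
is within $2^{-i}$ of $m_{K_i}$ in total variation. By Lemma~\ref{kak} the
resulting symmetric semigroup on $K$ is absolutely continuous at all times. When
constructing Gaussian semigroups which split with prescribed singular masses, we
may therefore \emph{discard any set of factors}.
\end{rem}

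Both of our examples have the following form. For each $i$ take
$X_i\in\mf k_i$, $v_i\in\br$ and a sum of squares
$L_i=\frac12\sum_\alpha Y_{i\alpha}^2$ on $K_i$. Let $x$ and $w^{i\alpha}$ be
independent standard real Brownian motions, put $y^i_t=x_t+v_it$, and solve the
Stratonovich equations
\begin{equation}\label{sde}
d\xi^i=\xi^i\Big(X_i\circ dy^i+\sum_\alpha Y_{i\alpha}\circ dw^{i\alpha}\Big),
\qquad \xi^i_0=e.
\end{equation}
Then $\xi=(\xi^i)_i$ is a Brownian motion on $K$, which is symmetric if every
$v_i$ is zero. By the product rule,
\begin{equation}\label{frame}
\xi^i_t=h^i_t\exp(y^i_tX_i),\quad\text{where}\quad
dh^i=h^i\sum_\alpha\Ad\big(\exp(y^i_tX_i)\big)Y_{i\alpha}\circ dw^{i\alpha}.
\end{equation}
Thus, conditionally on $x$, the processes $h^i$ are independent, and $h^i$ has
independent increments and generator $\Ad(\exp(y^i_tX_i))L_i$ at time $t$.

\section{Gaussian semigroups on central extensions of Lie groups}\label{central}

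A connected locally compact group $G$ has a decreasing sequence of compact
normal subgroups $N_k$, with trivial intersection, such that each $G_k=G/N_k$ is
a Lie group, and $G$ is the projective limit of the $G_k$ (\cite{MoZ}). We write
$\mf g$ for the projective limit of their Lie algebras $\mf g_k$, and
$\exp:\mf g\to G$ for the limit of their exponential maps.

\begin{thm}\label{pure}
Let $G$ be a connected locally compact group such that $G/Z(G)$ is a Lie group.
Then every Gaussian measure on $G$ is pure.
\end{thm}
\begin{proof}
Since $G/Z(G)$ has no small subgroups, we may assume that $N_1$ is central. The
kernel $\mf n$ of $\mf g\to\mf g_1$ is then central in $\mf g$, so
$[\mf g,\mf g]$ is finite dimensional. Also $\exp\mf n\subset N_1$.

Let $(\mu_t)_{t>0}$ be a Gaussian semigroup on $G$. The drifts and covariances
of its images on the $G_k$ are compatible, and so define a vector $X_0\in\mf g$
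and a positive semidefinite form $Q$ on $\bigcup_k\mf g_k^*$. Apply the
Gram--Schmidt process along $\mf g_1^*\subset\mf g_2^*\subset\cdots$, discarding
null vectors, to obtain a $Q$-orthonormal sequence $(e_i)$. Put
$X_i=Q(\cdot,e_i)\in\mf g$, continuing with zeros if the sequence is finite.
Only finitely many $X_i$ have nonzero image in any one $\mf g_k$, and the
generator on $G_k$ is the image of $X_0+\frac12\sum_{i\geq1}X_i^2$. Choose $m$
such that $X_i\in\mf n$ for all $i>m$.

The Lie algebra $\mf h$ generated by $X_0,\dots,X_m$ is finite dimensional. Let
$H$ be its simply connected Lie group and $\varphi:H\to G$ the induced
homomorphism. Let $H_1$ be the analytic subgroup of $H$ whose Lie algebra
$\mf h_1$ is the ideal generated by $X_1,\dots,X_m$. As in~\eqref{frame}, the
Brownian motion on $H$ with generator $X_0+\frac12\sum_{i=1}^mX_i^2$ has the
form $h_t\exp(tX_0)$, where $h$ is a diffusion on $H_1$ with generator
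$\frac12\sum_{i=1}^m(e^{t\ad X_0}X_i)^2$. Since the vectors $(\ad X_0)^kX_i$
($k\geq0$, $1\leq i\leq m$) generate $\mf h_1$, the forward equation of $h$ is
hypoelliptic on $(0,\infty)\times H_1$, by H\"ormander's theorem (\cite{Hor}).
Hence the law $\nu_t$ of $h_t$ is absolutely continuous on $H_1$ for each $t>0$.

Now fix $t$ and consider the continuous homomorphism
\[
\psi:H_1\times\br^{\mathbb N}\to G,\qquad
\psi(h,y)=\varphi(h)\prod_{i\geq1}\exp(y_iX_{m+i}).
\]
Let $\gamma$ be the law of an independent sequence of centred normal variables
of variance $t$. Then $\mu_t$ is the right translate of
$\psi(\nu_t\otimes\gamma)$ by $\exp(tX_0)$, because these measures have the same
image on each $G_k$. It therefore suffices to prove that
$\rho=\psi(\omega\otimes\gamma)$ is pure, where $\omega$ is a probability
measure equivalent to Haar measure on $H_1$.

Let $\Gamma$ be the group of pairs $(h,y)$ with $y$ finitely supported. The
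measure $\omega\otimes\gamma$ is quasi-invariant under left translation by
$\Gamma$, and it is ergodic by Fubini's theorem and Kolmogorov's zero-one law.
Thus $\rho$ is quasi-invariant and ergodic under $\psi(\Gamma)$. Let $B$ be a
null set carrying the singular part of $\rho$, and let $g\in\psi(\Gamma)$. The
sets $gB\setminus B$ and $g^{-1}B\setminus B$ are null and disjoint from $B$, so
they have $\rho$-measure zero. By quasi-invariance so has $B\setminus gB$.
Ergodicity now gives $\sing(\rho)=\rho(B)\in\{0,1\}$.
\end{proof}

\section{Gaussian semigroups on products of unbounded rank}\label{unbounded}

\emph{Until Theorem~\ref{sym}, $K$ is one of the groups $Spin(N)$, $SU(N)$ and
$Sp(N)$}, acting on $\bF^N$, where $\bF$ is $\br$, $\mathbb C$ or $\mathbb H$
respectively. Put $\beta=\dim_\br\bF$, and write $N=d+R$ with $d\geq1$ and
$R\geq2d+1$. Let $C(g)$ be the upper left $d\times d$ corner of the matrix of
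$g\in K$. Let $H$ be the subgroup fixing the first $d$ basis vectors; it is the
group of the same series acting on $\bF^R$. The Hilbert--Schmidt and operator
norms of a matrix are denoted $|\cdot|$ and $\|\cdot\|$. Note that
\begin{equation}\label{haarcorner}
\int_K|C(g)|^2\,dm_K(g)=d^2/N.
\end{equation}

The first lemma reduces mixing on $K$ to the smallness of two corners. For
related estimates on corners of Haar matrices see~\cite{DEL}.

\begin{lem}\label{mix}
Let $0<r_1\leq r_2\leq\frac18$ and let $g_1,g_2\in K$ satisfy $|C(g_i)|\leq r_i$.
Then
\[
\TV(m_H*\delta_{g_1}*m_H*\delta_{g_2}*m_H,\;m_K)\leq4\eta,
\quad\text{where}\quad
\eta=4d^2r_2^2+24Rr_1^2r_2+\frac{d^2}{Rr_1^2}.
\]
\end{lem}
\begin{proof}
The lower left block of $g$ has Gram matrix $1-C(g)^*C(g)$, and $H$ is
transitive on orthonormal $d$-frames in $\bF^R$. Hence $C(g)$ determines the
double coset $HgH$. The total variation distance between two $H$-bi-invariant
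measures therefore equals the distance between their images under $C$.

Let $Z$ be the $d\times d$ corner of a Haar distributed element of $H$, viewed
as an $R\times R$ matrix. Its density on $\{\|Z\|<1\}\subset\bF^{d\times d}$ is
\[
p(Z)=\text{const}\cdot\det(1-Z^*Z)^{\theta},\qquad
\theta=\tfrac\beta2(R-2d+1)-1\in[0,2R],
\]
where the determinant is the product of the $d$ eigenvalues (\cite{For}). Put
$C_i=C(g_i)$, $D_1=(1-C_1C_1^*)^{1/2}$ and $D_2=(1-C_2^*C_2)^{1/2}$. The upper
right block of $g_1$ is $D_1U_1^*$ and the lower left block of $g_2$ is
$U_2D_2$, for some isometries $U_i:\bF^d\to\bF^R$. So if $k$ has law $m_H$, then
$C(g_1kg_2)$ has the law of
\[
\Phi(Z)=C_1C_2+D_1ZD_2.
\]
The affine map $\Phi$ has Jacobian $J\in[(1-r_2^2)^{\beta d^2},1]$. Since
$\|1-D_i\|\leq r_i^2$, on the set $\Omega=\{|Z|\leq r_1\}$ we have
\[
|\Phi(Z)-Z|\leq r_1r_2+(r_1^2+r_2^2)r_1\leq2r_1r_2
\quad\text{and}\quad|\Phi(Z)|\leq2r_1.
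\]
The gradient of $\log\det(1-Z^*Z)$ is $-2Z(1-Z^*Z)^{-1}$, which has norm at most
$6r_1$ when $|Z|\leq2r_1$. Thus $p(\Phi(Z))\geq p(Z)\exp(-24Rr_1^2r_2)$ on
$\Omega$. If $q$ denotes the density of $\Phi(Z)$, it follows that
\[
\int\min(p,q)\geq\int_\Omega\min\big(Jp(\Phi(Z)),p(Z)\big)\,dZ
\geq Je^{-24Rr_1^2r_2}\Big(1-\frac{d^2}{Rr_1^2}\Big)\geq1-\eta.
\]
So the law of $C(g_1kg_2)$ is within $\eta$ of the law of $Z$.

If instead $g_1$, $k$ and $g_2$ are independent, with $g_1$ and $g_2$ of law
$m_K$, then $g_1kg_2$ has law $m_K$. By~\eqref{haarcorner}, the hypothesis on
$g_1,g_2$ fails with probability at most $2\eta$. Hence $C(m_K)$ is within
$3\eta$ of the law of $Z$, and the result follows.
\end{proof}

We next construct a diffusion on $K$ whose corner follows a prescribed linear
equation. Let $X$ and $A$ be real $d\times d$ matrices, with $X$ skew-symmetric
and $A$ positive semidefinite. Let $(E_\alpha)$ be the standard real orthonormal
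basis of $\bF^{R\times d}$, and define elements of $\mf k$ by
\[
\wt X=\begin{pmatrix}X&0\\0&0\end{pmatrix},\qquad
Y_\alpha=\sqrt{\frac{2}{\beta R}}\;\iota(E_\alpha A^{1/2}),
\quad\text{where}\quad
\iota(Z)=\begin{pmatrix}0&-Z^*\\Z&0\end{pmatrix}.
\]
Fix a continuous function $x$ and times $0\leq u<t$. Put
$Y_\alpha(s)=\Ad(\exp(x_s\wt X))Y_\alpha$ and $A_s=e^{x_sX}Ae^{-x_sX}$. Let
$\nu_{u,t}$ be the law at time $t$ of the diffusion with generator
$\frac12\sum_\alpha Y_\alpha(s)^2$ which starts from the identity at time $u$.
Let $T_{u,s}$ be the solution of
\[
\frac{d}{ds}T_{u,s}=-T_{u,s}A_s,\qquad T_{u,u}=1.
\]

\begin{lem}\label{corner}
The operators $\sum_\alpha Y_\alpha(s)^2$ and the measures $\nu_{u,t}$ are
invariant under conjugation by $H$, and
\[
\int_K|C(g)-T_{u,t}|^2\,d\nu_{u,t}(g)\leq\frac{2td\tr A}{R}.
\]
\end{lem}
\begin{proof}
We have $Y_\alpha(s)=\sqrt{2/(\beta R)}\,\iota(E_\alpha B_s)$ with
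$B_s=A^{1/2}e^{-x_sX}$. Conjugation by $k\in H$ replaces $(E_\alpha)$ by the
orthonormal basis $(kE_\alpha)$, which gives the first assertion.

Since $\sum_\alpha E_\alpha^*E_\alpha=\beta R$, the matrix
$\frac12\sum_\alpha Y_\alpha(s)^2$ is block diagonal with corner $-A_s$. By
It\^o's formula the corner $C_s$ of the diffusion satisfies
\[
dC_s=-C_sA_s\,ds+dM_s,\qquad
dM_s=\sqrt{2/(\beta R)}\sum_\alpha U_sE_\alpha B_s\,dw^\alpha_s,
\]
where $U_s$ is its upper right block. Now
$\sum_\alpha|U_sE_\alpha B_s|^2=\beta|U_s|^2|B_s|^2\leq\beta d\tr A$. As
$A_s\geq0$, it follows that $\frac{d}{ds}\Ex|C_s-T_{u,s}|^2\leq2d\tr A/R$.
\end{proof}

The matrices $X$ and $A$ are chosen so that the decay of $T_{u,t}$ measures the
spread of the path $x$, namely
\[
V(u,t)=\int_u^t(x_s-\bar x)^2\,ds,\quad\text{where}\quad
\bar x=\frac1{t-u}\int_u^tx_s\,ds.
\]
Fix $a,b\geq0$, not both zero, and put $F(u,t)=aV(u,t)+b(t-u)$. Let $N=N_n\geq
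e^n$ depend on an integer $n$, and set
\[
k=\big\lceil\tfrac12an^5\log N\big\rceil,\qquad d=k+1,\qquad
j=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
P=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Identify $\br^d$ with the space of symmetric tensors in $(\br^2)^{\otimes k}$.
For a $2\times2$ matrix $B$, let $\partial(B)$ be the restriction to this space
of $\sum1\otimes\cdots\otimes B\otimes\cdots\otimes1$. Take
\begin{equation}\label{choice}
X=n^{-1}\partial(j),\qquad A=n^{-3}\partial(P)+\tfrac12b\log N.
\end{equation}
Both $d$ and $\tr A$ are bounded by a polynomial in $\log N$. In particular
$R\geq2d+1$ once $N$ is large enough.

\begin{lem}\label{decay}
For every continuous function $x$ and all $0\leq u<t$,
\[
\|T_{u,t}\|=N^{-F(u,t)/2+o(1)}\quad\text{as }n\to\infty.
\]
\end{lem}
\begin{proof}
Put $P_s=e^{x_sj/n}Pe^{-x_sj/n}$ and let $\tau$ solve
$\tau_s'=-n^{-3}\tau_sP_s$, $\tau_u=1$. Then $T_{u,t}$ is the restriction of
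$N^{-b(t-u)/2}\tau_t^{\otimes k}$ to the symmetric tensors, so
$\|T_{u,t}\|=N^{-b(t-u)/2}\|\tau_t\|^k$. Since each $\tau_s$ is a contraction,
\[
\tau_t=1-n^{-3}\int_u^tP_s\,ds+O(n^{-6}).
\]
The smaller eigenvalue of the positive matrix $\int_u^tP_s\,ds$ is
\[
\frac12\Big(t-u-\Big|\int_u^te^{2i(x_s-\bar x)/n}\,ds\Big|\Big)
=n^{-2}V(u,t)+O(n^{-3}).
\]
Hence $\log\|\tau_t\|=-n^{-5}V(u,t)+O(n^{-6})$, and the result follows from the
choice of $k$.
\end{proof}

When $x$ is a standard Brownian motion, scaling and expansion in cosines show
that $V(0,t)$ has the law of $t^2W$, where
\begin{equation}\label{W}
W=\sum_{l\geq1}\frac{\zeta_l^2}{\pi^2l^2}
\end{equation}
for independent standard normal variables $\zeta_l$. The law of $W$ has no atoms
and its support is $[0,\infty)$.

\begin{thm}\label{sym}
Let $K$ be a countable product of simply connected compact simple Lie groups of
unbounded dimension, and let $a,b\geq0$, not both zero. Then there is a
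symmetric Gaussian semigroup $(\mu_t)_{t>0}$ on $K$ such that $\mu_t$ splits
with singular mass
\[
\Prob(at^2W+bt<1)
\]
for every $t>0$, with the possible exception of $t=1/b$ when $a=0$.
\end{thm}
\begin{proof}
After discarding factors we may assume that $K=\prod_nK_n$, where $K_n$ is
$Spin(N_n)$, $SU(N_n)$ or $Sp(N_n)$, and $N_n\geq e^n$ is large enough for the
above construction. We often suppress the index $n$. Note that
$\sum_nN_n^{-c}<\infty$ for every $c>0$. In~\eqref{sde} take, on the $n$th
factor, zero drift, the vector $\wt X$ given by~\eqref{choice}, and the operator
\[
L=\tfrac12\sum_\alpha Y_\alpha^2+M_n\Delta_{\mf h}+\varepsilon_n\Delta_{\mf k_n}.
\]
Let $\sigma_t$ and $\omega_t$ be the Gaussian semigroups generated by the second
and third terms. Choose $M_n$ so large, and $\varepsilon_n>0$ so small, that
\begin{equation}\label{aux}
\TV(\sigma_t,m_H)\leq2^{-n}\quad(t\geq1/n),\qquad
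\int|g-1|^2\,d\omega_t(g)\leq t/N\quad(t>0).
\end{equation}
These two terms commute with each other, with $\wt X$ and, by
Lemma~\ref{corner}, with each $\sum_\alpha Y_\alpha(s)^2$. By~\eqref{frame}, the
conditional law of $\xi_t$ given $x$ is therefore $\bigotimes_n\lambda_n$, where
\[
\lambda_n=\nu_{0,t}*\sigma_t*\delta_{\exp(x_t\wt X)}*\omega_t.
\]
Each $\lambda_n$ is absolutely continuous, since $\omega_t$ is. Define
\[
B=\Big\{(g_n)\in K:\ \limsup_{n\to\infty}\frac{\log|C(g_n)|}{\log N_n}>-\frac12\Big\}.
\]
This set is null, by~\eqref{haarcorner} and the Borel--Cantelli lemma. It is
invariant under $Z(K)$, because $Z(K_n)$ acts on $\bF^N$ by scalars of modulus
one. Fix $t$, and a path $x$ which is constant on no interval.

\emph{Suppose that $F(0,t)<1$.} By Lemma~\ref{decay} there is $c>0$ such that
$\|T_{0,t}\|\geq3N^{-1/2+c}$ for all large $n$. If $g=hh'\exp(x_t\wt X)z$, with
$h,z\in K_n$ and $h'\in H$, then
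\[
|C(g)|\geq|C(h)|-|z-1|\geq\|T_{0,t}\|-|C(h)-T_{0,t}|-|z-1|.
\]
Lemma~\ref{corner}, \eqref{aux} and Chebyshev's inequality now give
\[
\lambda_n\{g:|C(g)|<N^{-1/2+c}\}\leq N^{-2c+o(1)}.
\]
Hence $\bigotimes_n\lambda_n$ is carried by $B$.

\emph{Suppose that $F(0,t)>1$.} Choose $u\in(0,t)$ with $F(0,u)>1$. Then
$F(u,t)>0$, and we put
\[
c=\tfrac1{10}\min\{F(u,t),1\},\qquad r_1=N^{-1/2+c},\qquad r_2=N^{-4c}.
\]
Thus $r_1\leq r_2\leq\frac18$ for large $n$, and the number $\eta$ in
Lemma~\ref{mix} is at most $N^{-2c+o(1)}$. By Lemmas~\ref{corner}
and~\ref{decay},
\[
\int|C|^2\,d\nu_{0,u}\leq N^{-1+o(1)},\qquad
\int|C|^2\,d\nu_{u,t}\leq N^{-10c+o(1)},
\]
so $\nu_{0,u}\{|C|>r_1\}$ and $\nu_{u,t}\{|C|>r_2\}$ are also at most
$N^{-2c+o(1)}$. By conjugation invariance,
\[
\nu_{0,t}*m_H=m_H*\nu_{0,u}*m_H*\nu_{u,t}*m_H.
\]
Lemma~\ref{mix} and~\eqref{aux} therefore give
$\TV(\lambda_n,m_{K_n})\leq N^{-2c+o(1)}+2^{-n}$ for large $n$. By
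Lemma~\ref{kak}, $\bigotimes_n\lambda_n$ is absolutely continuous.

Outside the excepted case, $F(0,t)\neq1$ almost surely. Integrating over $x$
shows that $\mu_t(B)=\Prob(F(0,t)<1)$ and that $\mu_t$ is absolutely continuous
off $B$.
\end{proof}

\begin{rems}
The image of this semigroup on each finite subproduct has an elliptic generator,
so the impurity is not caused by any degeneracy. The set $B$ does not depend on
$t$, so the resolvent measure $\int_0^\infty e^{-t}\mu_t\,dt$ is impure too.
Detecting a lack of mixing through the defining representation is the usual
lower bound method in the study of cut-off (see~\cite{Mel}).
\end{rems}

\section{Gaussian semigroups on infinite powers}\label{powers}

\emph{Throughout this section $K$ is a fixed simply connected compact simple Lie
group.} The large symmetric powers of Section~\ref{unbounded} are no longer
available. We use instead many copies of $K$, together with a drift which makes
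the decay of the slowest Fourier coefficient sensitive to $x_1$. This
coefficient must be invariant under the centre, and we arrange that first. The
matrices $j$ and $P$ are as before.

\begin{lem}\label{plane}
There are an elliptic sum of squares $L$ on $K$, a vector $X\in\mf k$, a
nontrivial irreducible unitary representation $\pi_0$ which is trivial on
$Z(K)$, a two-dimensional subspace $E$ of its representation space, and numbers
$\omega>0$ and $\lambda_1>\lambda_0>0$, with the following properties.
\begin{enumerate}
\item[(i)] The subspace $E$ is invariant under $\pi_0(X)$ and $-\pi_0(L)$, which
act in an orthonormal basis of $E$ as $j$ and $\lambda_0+\omega P$.
\item[(ii)] We have $-\pi_0(L)\geq\lambda_1$ on $E^\perp$, and
$-\pi(L)\geq\lambda_1$ for every other nontrivial irreducible representation
$\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mf t$ be the Lie algebra of a maximal torus and let $\pi_0$ be the
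irreducible representation whose highest weight is the highest short root. (All
roots count as short if there is only one root length.) It is trivial on the
centre. Its nonzero weights are the short roots, each with multiplicity one.
Every nonzero dominant weight in the root lattice dominates the highest short
root (\cite{Ste}). Hence $\pi_0$ has strictly smaller Casimir eigenvalue than
any other nontrivial irreducible representation having zero as a weight. For
large $M$, the least eigenvalue of $-\Delta_{\mf k}-M\Delta_{\mf t}$ over all
nontrivial irreducible representations is therefore attained exactly on the zero
weight space $U_0$ of $\pi_0$.

Let $\alpha$ be a short root, with weight spaces $U_{\pm\alpha}$ and associated
subalgebra $\mf s\cong\mf{su}(2)$. Under $\mf s$ the space
$U_{-\alpha}\oplus U_0\oplus U_\alpha$ is the sum of one three-dimensional
irreducible representation and trivial ones. Let $v\in U_0$ be a unit vector in
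the former, and put
\[
L=\Delta_{\mf k}+M\Delta_{\mf t}-\varepsilon\Delta_{\mf s}.
\]
The three terms commute, and $0\leq-\Delta_{\mf s}\leq-\Delta_{\mf k}$. So for
small $\varepsilon>0$ the operator $L$ is elliptic, and the least eigenvalue
$\lambda_0$ of $-L$ over all nontrivial irreducible representations is attained
only on $\mathbb Cv$. Let $\lambda_1$ be the next eigenvalue. Choose $X\in\mf s$
orthogonal to $\mf t$, and scale it so that $\pi_0(X)^2v=-v$. Then
$v'=\pi_0(X)v$ is a unit vector in $U_{-\alpha}\oplus U_\alpha$, on which $-L$
has eigenvalue $\lambda_0+M|\alpha|^2$. Take $E$ to be the span of $v$ and $v'$,
and $\omega=M|\alpha|^2$.
\end{proof}

Fix $s>0$ so small that the matrix $D=sj-\omega P$, whose characteristic
polynomial is $\zeta^2+\omega\zeta+s^2$, has real eigenvalues $-\kappa$ and
$-\kappa-\delta$ with $\delta>0$ and $0<\kappa<\lambda_1-\lambda_0$. Let $e_+$
and $e_-$ be corresponding real eigenvectors, and write
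\[
je_+=ze_++z'e_-.
\]
Since $D$ is not symmetric, $e_-$ is not orthogonal to $e_+$, whereas $je_+$ is.
Hence $z\neq0$. Let $\Pi$ be the idempotent which fixes $e_+$ and annihilates
$e_-$ and $E^\perp$, and put
\[
\phi(g)=\dim\pi_0\cdot\tr\big(\Pi\pi_0(g)^*\big),\qquad g\in K.
\]
This function is nonzero, has mean zero and is invariant under $Z(K)$.

For $c>0$ and $\Lambda\geq1$, let $\xi$ be the solution of~\eqref{sde} on $K$
with vector $cX$, drift coefficient $\Lambda s/c$ and operator $\Lambda L$. Put
\[
a(c,\Lambda)=\exp\big(-\Lambda(\lambda_0+\kappa)-\tfrac12c^2(1+z^2)\big).
\]

\begin{lem}\label{limit}
The conditional law of $\xi_1$ given $x$ has a continuous density
$f_{c,\Lambda}$. For each fixed $c$,
\[
\big\|a(c,\Lambda)^{-1}e^{-czx_1}(f_{c,\Lambda}-1)-\phi\big\|_\infty\to0
\quad\text{in probability, as }\Lambda\to\infty.
\]
In particular $\phi$ is real.
\end{lem}
\begin{proof}
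Let $\pi$ be a nontrivial irreducible representation. Put
$T^\pi_t=\Ex[\pi(\xi_t)\mid x]$ and $y_t=cx_t+\Lambda st$. By~\eqref{frame},
\begin{equation}\label{fourier}
T^\pi_t=S_te^{y_t\pi(X)},\quad\text{where}\quad
S_t'=\Lambda S_t\,e^{y_t\pi(X)}\pi(L)e^{-y_t\pi(X)},\quad S_0=1.
\end{equation}
Thus $\|T^\pi_1\|\leq e^{-\Lambda\lambda(\pi)}$, where $\lambda(\pi)$ is the
least eigenvalue of $-\pi(L)$. Likewise $T^{\pi_0}_1$ preserves $E$ and
$E^\perp$, and has norm at most $e^{-\Lambda\lambda_1}$ on $E^\perp$. By
ellipticity $\lambda(\pi)$ is at least a fixed positive multiple of the Casimir
eigenvalue of $\pi$, so $\sum_\pi(\dim\pi)^2e^{-\lambda(\pi)}<\infty$. The
Fourier series of the conditional law therefore converges uniformly. Writing
$\tau_t$ for the restriction of $T_t^{\pi_0}$ to $E$, extended by zero, we
obtain
\begin{equation}\label{expansion}
f_{c,\Lambda}(g)=1+\dim\pi_0\cdot\tr\big(\tau_1\pi_0(g)^*\big)
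+O(e^{-\Lambda\lambda_1}),
\end{equation}
uniformly in $g$ and $x$. The error term is $o(a(c,\Lambda))$, because
$\lambda_0+\kappa<\lambda_1$.

Put $\sigma_t=\exp(\Lambda(\lambda_0+\kappa)t+c^2t/2)\tau_t$.
By~\eqref{fourier}, It\^o's formula and the relation $j^2=-1$,
\[
d\sigma=\Lambda\sigma(D+\kappa)\,dt+c\,\sigma j\,dx.
\]
The vectors $p=\sigma e_+$ and $q=\sigma e_-$ therefore satisfy
\[
dp=c(zp+z'q)\,dx,\qquad dq=-\Lambda\delta q\,dt+c\,\sigma je_-\,dx.
\]
Here $\sigma je_-$ is a fixed linear combination of $p$ and $q$. By Gronwall's
lemma $\Ex(|p_t|^2+|q_t|^2)$ is bounded on $[0,1]$, uniformly in $\Lambda$. The
second equation then gives
\[
\Ex|q_t|^2\leq e^{-2\Lambda\delta t}|e_-|^2+O(1/\Lambda),\qquad0\leq t\leq1.
\]
So $\Ex|q_1|^2$ and $\int_0^1\Ex|q_t|^2\,dt$ tend to zero. Comparing the first
equation with $dp=czp\,dx$, and using Gronwall's lemma again, we find that
$p_1\to\exp(czx_1-c^2z^2/2)e_+$ in $L^2$. Hence
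$\tau_1/a(c,\Lambda)\to e^{czx_1}\Pi$ in $L^2$, and the result follows
from~\eqref{expansion}.
\end{proof}

\begin{thm}\label{drift}
There is a Gaussian semigroup $(\mu_t)_{t>0}$ on $K^{\mathbb N}$ such that
$\mu_1$ splits with singular mass $\frac12$.
\end{thm}
\begin{proof}
By Lemma~\ref{limit} we may choose $\Lambda_n$ so that $f_n=f_{n,\Lambda_n}$ and
$a_n=a(n,\Lambda_n)$ satisfy
\begin{equation}\label{good}
\big\|a_n^{-1}e^{-nzx_1}(f_n-1)-\phi\big\|_\infty\leq\tfrac12\|\phi\|_2
\end{equation}
with probability at least $1-2^{-n}$. Almost surely, \eqref{good} holds for all
large $n$. Partition $\mathbb N$ into sets $I_n$ of size
$l_n=\lceil a_n^{-2}\rceil\leq2a_n^{-2}$. In~\eqref{sde}, use the above data
with $(c,\Lambda)=(n,\Lambda_n)$ on each factor indexed by $I_n$. Given $x$, the
coordinates at time $1$ are independent, and those in $I_n$ have density $f_n$.
By~\eqref{good}, for all large $n$,
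\[
l_n\|f_n-1\|_2^2\leq5\|\phi\|_2^2\,e^{2nzx_1}
\quad\text{and}\quad
l_n^{1/2}\int\phi f_n\,dm_K\geq\tfrac12\|\phi\|_2^2\,e^{nzx_1}.
\]
If $zx_1<0$, the first inequality and Lemma~\ref{kak} show that the conditional
law is absolutely continuous.

Put $\Sigma_n(g)=l_n^{-1/2}\sum_{i\in I_n}\phi(g_i)$, and let $B$ be the set on
which $\Sigma_n>n$ for all large $n$. This set is invariant under the centre.
Under any product measure the variance of $\Sigma_n$ is at most
$\|\phi\|_\infty^2$. Its mean under Haar measure is zero, so $B$ is null. If
$zx_1>0$, its conditional mean grows exponentially, so the conditional law is
carried by $B$, by Chebyshev's inequality and the Borel--Cantelli lemma. Since
$z\neq0$, each of the two cases has probability $\frac12$.
\end{proof}

\section{The general case}\label{general}

It remains to transfer the examples to other groups. We use the following
published results.
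\begin{enumerate}
\item[(a)] If $N$ is a compact normal subgroup of a connected locally compact
group $G$, then $G=N\,C_G(N)$, where $C_G(N)$ is the centraliser of $N$
(\cite{Iwa}).
\item[(b)] The commutator subgroup of a compact connected group is closed, and
is the quotient of a product of simply connected compact simple Lie groups by a
closed central subgroup (\cite{HoM}, Chapter~9).
\item[(c)] An arcwise connected locally compact group is locally connected. For
compact groups see Chapter~9 of~\cite{HoM}. The general case follows because a
connected locally compact group is homeomorphic to the product of a compact
group and a Euclidean space (\cite{Iwa}, \cite{MoZ}).
\item[(d)] Every connected, locally connected, second countable locally compact
group carries a symmetric Gaussian semigroup all of whose measures are
absolutely continuous (\cite{BS1}).
\end{enumerate}

\emph{For the next two results, $G$ is a connected locally compact group}, and
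the subgroups $N_k$ are as in Section~\ref{central}. Let $S$ be the commutator
subgroup of the identity component of $N_1$. It is a compact normal subgroup of
$G$. Let $p:K=\prod_iK_i\to S$ be the quotient map provided by (b).

\begin{lem}\label{structure}
If $G/Z(G)$ is not a Lie group, then there are infinitely many factors $K_i$. If
$G$ has compact simple Lie quotients of unbounded dimension, then the $K_i$ have
unbounded dimension.
\end{lem}
\begin{proof}
Suppose that there are finitely many factors. Then $S$ is a Lie group, so
$N_k\cap S$ is trivial for some $k$. The identity component $N_0$ of $N=N_k$ is
then abelian. By (a), $N/Z(N)\cong G/C_G(N)$ is connected, so $N=N_0Z(N)$ is
abelian too. Now (a) gives $G=C_G(N)$. Thus $N$ is central, and $G/Z(G)$ is a
quotient of the Lie group $G/N$.

Next let $Q$ be a compact simple Lie quotient of $G$ with $\dim Q>\dim G/N_1$.
The image of $N_1$ in $Q$ is a closed normal subgroup of positive dimension, so
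it equals $Q$. Hence $S$ maps onto $Q$. Some $K_i$ then has nontrivial image,
and this image, being connected and normal, is all of $Q$.
\end{proof}

\begin{prop}\label{transfer}
Suppose that $G$ is locally connected, and let $(\nu_t)_{t>0}$ be a Gaussian
semigroup on $K$. Then there is a Gaussian semigroup $(\mu_t)_{t>0}$ on $G$ such
that $\sing(\mu_t)=s$ whenever $\nu_t$ splits with singular mass $s$. It is
symmetric if $(\nu_t)_{t>0}$ is.
\end{prop}
\begin{proof}
Put $C=C_G(S)$. Then $C\cap S=Z(S)=p(Z(K))$ is a profinite central subgroup of
$C$, and (a) gives
\[
G/S\cong C/Z(S)\quad\text{and}\quad G/C\cong K/Z(K).
\]
By (d) there is a symmetric Brownian motion on $G/S$ with absolutely continuous
laws. The map $C\to C/Z(S)$ is a projective limit of finite coverings, so each
path starting at the identity has a unique continuous lift to $C$ starting at
the identity. By uniqueness, lifting commutes with taking increments and with
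the reversal $(\xi_u)_{u\leq t}\mapsto(\xi_t^{-1}\xi_{t-u})_{u\leq t}$. The
lifted process is therefore a symmetric Brownian motion on $C$. Let
$(\gamma_t)_{t>0}$ be its laws. Since $S$ and $C$ commute, the measures
$\mu_t=p(\nu_t)*\gamma_t$ form a Gaussian semigroup, which is symmetric if
$(\nu_t)_{t>0}$ is.

Suppose that $\nu_t$ splits with singular mass $s$, with null set $B$. Let $\nu'$
and $\nu''$ be its restrictions to $K\setminus B$ and $B$. Then
$p(\nu')*\gamma_t\ll m_S*\gamma_t$. The latter measure is absolutely continuous,
since it is $S$-invariant and its image in $G/S$ is absolutely continuous. On
the other hand, the image of $p(\nu'')*\gamma_t$ in $G/C\cong K/Z(K)$ is carried
by $B/Z(K)$. This set is null because $B$ is null and $Z(K)$-invariant, and so
its preimage in $G$ is null. Hence $\sing(\mu_t)=s$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a second countable locally compact group with identity component
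$G_0$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] every Gaussian measure on $G$ is either absolutely continuous or
singular with respect to Haar measure;
\item[(ii)] $G$ is not locally connected, or $G_0/Z(G_0)$ is a Lie group.
\end{enumerate}
\end{thm}
\begin{proof}
By inner regularity on path space, a Gaussian measure is carried by a
$\sigma$-compact subset of the arc component of the identity. If this subset is
not null, then the arc component is an open subgroup, by the Steinhaus--Weil
theorem, and so $G$ is locally connected by (c). Thus if $G$ is not locally
connected, every Gaussian measure on $G$ is singular.

If $G$ is locally connected, then $G_0$ is open and carries every Gaussian
measure, so we may assume that $G=G_0$. If $G/Z(G)$ is a Lie group, then (i)
holds by Theorem~\ref{pure}. Otherwise there are infinitely many factors $K_i$,
by Lemma~\ref{structure}. Either their dimensions are unbounded, or one
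isomorphism type occurs infinitely often. In the first case Theorem~\ref{sym},
with $(a,b)=(1,0)$, gives a Gaussian measure on $K$ which splits with singular
mass in $(0,1)$. In the second case Theorem~\ref{drift} does so, after the other
factors are discarded. By Proposition~\ref{transfer}, (i) fails.
\end{proof}

The singular mass of a convolution semigroup is nonincreasing in time, so the
times at which the semigroup is impure form an interval. In unbounded rank the
endpoints of this interval are arbitrary.

\begin{thm}\label{mainsym}
Let $G$ be a connected, locally connected, second countable locally compact
group with compact simple Lie quotients of unbounded dimension, and let
$0\leq t_0<t_1\leq\infty$. Then there is a symmetric Gaussian semigroup
$(\mu_t)_{t>0}$ on $G$ such that
\[
\sing(\mu_t)=
\begin{cases}
1&\text{for }t<t_0,\\
\Prob(t^2W<1-t/t_1)&\text{for }t>t_0,
\end{cases}
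\]
where $W$ is given by~\eqref{W}. Thus $\mu_t$ is singular for $t<t_0$, impure
for $t_0<t<t_1$, and absolutely continuous for $t\geq t_1$.
\end{thm}
\begin{proof}
By Lemma~\ref{structure} the $K_i$ have unbounded dimension. If $t_0=0$, apply
Theorem~\ref{sym} with $(a,b)=(1,1/t_1)$. If $t_0>0$, divide the factors into
two families, each of unbounded dimension. Apply Theorem~\ref{sym} to one with
$(a,b)=(1,1/t_1)$ and to the other with $(a,b)=(0,1/t_0)$, and take the product
of the two semigroups. In either case Proposition~\ref{transfer} completes the
proof.
\end{proof}

\begin{rems}
In particular, $\prod_{n\geq2}SU(n)$ carries a symmetric Gaussian semigroup with
$\sing(\mu_t)=\Prob(W<t^{-2})\in(0,1)$ for all $t>0$.

In Section~\ref{powers} the drift is needed to make $z$ nonzero. We do not know
whether every \emph{symmetric} Gaussian measure on $SU(2)^{\mathbb N}$ is pure.
\end{rems}

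\end{document}
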